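\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Classification of Radial Solutions for a Semilinear Elliptic System with a Gradient Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Singh's Keller--Osserman type classification of the positive radial solutions of $\Delta u=v^p$, $\Delta v=f(|\nabla u|)$ in a ball and in $\R^N$. It rests on a single estimate: $v^{2p+1}-v(0)^{2p+1}$ is comparable to the second primitive of $f$ evaluated at $|\nabla u|$, with constants depending only on $N$ and $p$. The estimate also shows that, for some $f$, large balls carry no positive radial solution. The original statement fails in those balls, and we prove it in all others. For $f(t)=t^q$ we recover the exact rates at the boundary and at infinity from L'H\^opital's rule, without dynamical systems.
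\end{abstract}

\section{Introduction}

Let $f\in C^1[0,\infty)$ be nondecreasing and positive on $(0,\infty)$, and put
\begin{equation}\label{FG}
F(s)=\int_0^s f(t)\,dt,\qquad G(s)=\int_0^s F(t)\,dt .
\end{equation}
By the classical work of Keller \cite{K} and Osserman \cite{O}, blow-up for the equation $\Delta u=f(u)$ is governed by the convergence of $\int_1^\infty F^{-1/2}$. The reason is that along an increasing radial solution, $(u')^2$ is comparable to $F(u)-F(u(0))$, so that the radius can be recovered from $u$ by a quadrature.

In this paper we show that the same kind of argument applies to the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\Delta u&=v^p&&\quad\mbox{in }\Omega,\\
\Delta v&=f(|\nabla u|)&&\quad\mbox{in }\Omega,
\end{aligned}
\right.
\end{equation}
where $p>0$ and $\Omega$ is a ball $B_R\subset\R^N$ centred at the origin or $\Omega=\R^N$, with $N\ge2$.

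The case $p=1$, $f(t)=t^2$ comes from a model of viscous heating and was studied by D\'iaz, Lazzo and Schmidt \cite{DLS}. Singh \cite{S} classified the positive radial solutions for general $p$ and $f$ by means of two integral conditions. For $f(t)=t^q$ he also found their asymptotic behaviour, using the theory of cooperative dynamical systems. The classification was extended to weighted and quasilinear systems in \cite{FV,GGS,DS,D1}, and non-radial entire solutions are considered in \cite{D2}. For further results on the asymptotics, see \cite{BGW} near the boundary and \cite{GGS,DK} at infinity.

The proofs for general $f$ in \cite{S,DS,D1} bound $u''$ from above and from below by two separate arguments. In the setting of \eqref{sys}, one bound involves $\int_0^s\sqrt f$ and the other involves $G$. A comparison lemma reconciles the two, a tail integral is inverted to decide whether $u$ is bounded, and a rescaling is used to reach a prescribed radius. Our proof replaces this scheme by the estimate
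\begin{equation}\label{intro}
v^{2p+1}-v(0)^{2p+1}\asymp G(u'),
\end{equation}
which holds from the origin onwards, uniformly over all positive radial solutions. The radius of existence and the total growth of $u$ are then given, up to constant factors, by explicit integrals.

Several ingredients are taken from earlier work, and we reprove them below. The elementary bounds \eqref{basic} and \eqref{energy}, and the lower bound in \eqref{intro}, are essentially in \cite{S}. For power nonlinearities a two-sided estimate near the boundary appears in \cite{GGS}. The continuity of the blow-up radius as a function of $v(0)$ was proved in \cite{DLS} for the model case. What we add is the observation that $(v^pv')'$ is comparable to $(F(u'))'$, which gives both sides of \eqref{intro} at once.

For the exact rates we compare upper and lower limits through L'H\^opital's rule, a known technique for sublinear cyclic systems (see, e.g., \cite{JK}). It applies to our superlinear blow-up problem once $u'$ is used as the independent variable. A change of this kind is familiar for the scalar equation; see \cite{CD}.

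\section{Main results}

Throughout, $p$, $f$ and $N$ are as above and solutions are of class $C^2$. We set
$$
\theta=\frac{p}{2p+1},\qquad
I_0=\int_1^\infty\frac{ds}{G(s)^\theta},\qquad
I_1=\int_1^\infty\frac{s\,ds}{G(s)^\theta},
$$
and note that $I_0\le I_1$. We begin with $\Omega=B_R$, where two kinds of blow-up occur:
\begin{gather}
u\mbox{ is bounded and } v(x)\to\infty\quad\mbox{as }|x|\nearrow R;\label{c1}\\
u(x)\to\infty\mbox{ and } v(x)\to\infty\quad\mbox{as }|x|\nearrow R.\label{c2}
\end{gather}
The main result is the classification of \cite[Theorem 2.1]{S}.

\begin{theorem}\label{main}
Let $B_R$ be any ball in which \eqref{sys} has a positive radial solution. Then:
\begin{enumerate}
\item[(i)] Every positive radial solution in $B_R$ is bounded if and only if $I_0=\infty$.
\item[(ii)] Some positive radial solution in $B_R$ satisfies \eqref{c1} if and only if $I_1<\infty$.
\item[(iii)] Some positive radial solution in $B_R$ satisfies \eqref{c2} if and only if $I_0<\infty$ and $I_1=\infty$.
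\end{enumerate}
\end{theorem}

The next result identifies the balls to which Theorem \ref{main} applies.

\begin{theorem}\label{radii}
Let $J=\int_0^\infty G(s)^{-\theta}ds\in(0,\infty]$. There are $c,C>0$, depending only on $N$ and $p$, such that \eqref{sys} has a positive radial solution in $B_R$ if $R<cJ$, and has none if $R>CJ$.
\end{theorem}

Thus Theorem \ref{main} holds for all $R>0$ when $J=\infty$. This is the case if $I_0=\infty$. It is also the case if $f(0)=0$ and $p\ge1$, since then $G(s)=O(s^3)$ at $0$ and $3\theta\ge1$. Finally, $J=\infty$ for $f(t)=t^q$, $q\ge1$, because $G^{-\theta}$ is then a pure power. For this $f$ we have $I_0<\infty$ exactly when $pq>1$, and $I_1<\infty$ exactly when $q>2(1+1/p)$.

\begin{remark}\label{rem}
In \cite{S} the assertions (i)--(iii) are stated for every $R>0$, and this needs correcting. For $f(t)=e^t$ we have $G(s)=e^s-1-s$. Since $2\theta<1$, both $J$ and $I_1$ are finite. By Theorem \ref{radii}, large balls then carry no positive radial solution, although (ii) would provide one. The gap is in the rescaling step of \cite{S}: the factor $\lambda$ is chosen as $R/R_{max}$, while $R_{max}$ itself depends on $\lambda$.

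Our hypothesis on $B_R$ removes only the cases in which the statement is false. Indeed, if $B_R$ carries no positive radial solution, then $I_0<\infty$ by Theorem \ref{entire}(i) below. Hence (i) fails, and so does one of (ii) and (iii).
\end{remark}

We turn to the blow-up rates for power nonlinearities. We write $g\sim h$ if $g/h\to1$, and identify radial functions with functions of $r=|x|$.

\begin{theorem}\label{rates}
Let $f(t)=t^q$ with $q\ge1$ and $pq>1$. Put
$$
\alpha=\frac{2p+1}{pq-1},\quad \beta=\frac{q+2}{pq-1},\quad \gamma=\beta+1,\quad
A=(\alpha\beta^p\gamma^p)^{\frac1{pq-1}},\quad B=(\alpha^q\beta\gamma)^{\frac1{pq-1}}.
$$
Let $(u,v)$ be a positive radial solution in $B_R$ with $v(r)\to\infty$ as $r\nearrow R$. Then, as $r\nearrow R$, we have $v(r)\sim B(R-r)^{-\beta}$ and:
\begin{enumerate}
\item[(i)] if $q>2(1+1/p)$, then $u$ has a finite limit $L$ and $L-u(r)\sim\frac{A}{1-\alpha}(R-r)^{1-\alpha}$;
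\item[(ii)] if $q=2(1+1/p)$, then $u(r)\sim A\ln\frac1{R-r}$;
\item[(iii)] if $q<2(1+1/p)$, then $u(r)\sim\frac{A}{\alpha-1}(R-r)^{1-\alpha}$.
\end{enumerate}
\end{theorem}

Our last statement concerns $\Omega=\R^N$.

\begin{theorem}\label{entire}
\begin{enumerate}
\item[(i)] A positive radial solution of \eqref{sys} in $\R^N$ exists if and only if $I_0=\infty$.
\item[(ii)] Let $f(t)=t^q$ with $q\ge1$ and $pq<1$. Put
$$
a=\frac{2p+1}{1-pq},\qquad b=\frac{q+2}{1-pq},
$$
$$
B_0=\big[b(N+qa)(N+pb)^q\big]^{\frac1{pq-1}},\qquad A_0=\frac{B_0^p}{N+pb}.
$$
Then every positive radial solution in $\R^N$ satisfies $u(r)\sim\frac{A_0}{a+1}r^{a+1}$ and $v(r)\sim B_0r^b$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{rates} is \cite[Theorem 2.6]{S} without the assumption $p\ge1$. The factor $1/(1-\alpha)$ in (i) is missing from the statement there but appears in its proof. Theorem \ref{entire} is \cite[Theorem 2.7]{S} without an additional restriction on the exponents, which was already removed in \cite{GGS}. We do not discuss the sign-changing biharmonic problem that is also treated in \cite{S}.
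\end{remark}

Section 3 establishes \eqref{intro}, and Section 4 deduces the classification from it. Sections 5 and 6 are needed only for Theorems \ref{rates} and \ref{entire}.

\section{A two-sided estimate}

The notation $X\asymp Y$ means that $C^{-1}Y\le X\le CY$ with $C>0$ depending only on $N$ and $p$. Both sides may be infinite.

Let $(u,v)$ be a positive radial solution of \eqref{sys} on $[0,R)$, where $0<R\le\infty$. Write $w=u'$ and $m=v(0)$. Integrating the equations gives
\begin{equation}\label{int}
w(r)=\int_0^r\Big(\frac tr\Big)^{N-1}v^p(t)\,dt,\qquad
v'(r)=\int_0^r\Big(\frac tr\Big)^{N-1}f(|w(t)|)\,dt .
\end{equation}
In particular, $w>0$ and $v'>0$ on $(0,R)$.

\begin{lemma}\label{key}
On $(0,R)$ we have
\begin{equation}\label{est}
v^{2p+1}-m^{2p+1}\asymp G(w)\qquad\mbox{and}\qquad w'\asymp\big(m^{2p+1}+G(w)\big)^\theta .
\end{equation}
\end{lemma}

\begin{proof}
Since $v$ increases, \eqref{int} gives $0\le w\le rv^p/N$. Hence $w'=v^p-(N-1)w/r$ lies between $v^p/N$ and $v^p$. So $w$ increases, $f(w)$ is nondecreasing, and the same reasoning applies to $v'$. Thus
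\begin{equation}\label{basic}
\frac{v^p}{N}\le w'\le v^p,\qquad \frac{f(w)}{N}\le v''\le f(w).
\end{equation}
Using the monotonicity of $f(w)$ once more, we get
\begin{equation}\label{energy}
v'(r)^2=2\int_0^rv'v''\,dt\le 2f(w(r))\,v(r).
\end{equation}
By \eqref{basic} and \eqref{energy}, the quantity $v''+p(v')^2/v$ lies between $f(w)/N$ and $(2p+1)f(w)$. Therefore
$$
(v^pv')'=v^p\Big(v''+p\,\frac{(v')^2}{v}\Big)\asymp w'f(w)=\big(F(w)\big)'.
$$
Both $v^pv'$ and $F(w)$ vanish at $r=0$, so $v^pv'\asymp F(w)$. Multiplying by $v^p\asymp w'$, we obtain
$$
(v^{2p+1})'\asymp \big(G(w)\big)'.
$$
Integration from $0$ gives the first relation in \eqref{est}. The second follows because $w'\asymp v^p=(v^{2p+1})^\theta$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{radii}}

We first recall the standard local theory. Together with $v(r)=m+\int_0^rv'$, the equations \eqref{int} form a Volterra system for $(w,v,v')$. Its kernels are bounded by $1$, and its nonlinearities are locally Lipschitz for $v>0$. Picard iteration and Gronwall's inequality therefore give, for each $m>0$, a unique solution $(w_m,v_m)$ on a maximal interval $[0,\rho(m))$, with $v_m\ge m$ and the following two properties.
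\begin{itemize}
\item If $\rho(m)<\infty$, then $(w_m,v_m,v_m')$ is unbounded.
\item If $r<\rho(m_0)$, then $r<\rho(m)$ for $m$ near $m_0$, and $w_m(r)\to w_{m_0}(r)$ as $m\to m_0$.
\end{itemize}
The positive radial solutions in $B_R$ are exactly the pairs $u=u(0)+\int_0^rw_m$, $v=v_m$ with $u(0)>0$ and $\rho(m)\ge R$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} The argument has three steps.

\smallskip
\noindent{\it Step 1: For every $m>0$, we have $v_m\to\infty$ as $r\nearrow\rho(m)$, and}
\begin{equation}\label{dich}
\rho(m)<\infty\iff I_0<\infty,\qquad\quad \int_0^{\rho(m)}w_m\,dr<\infty\iff I_1<\infty .
\end{equation}

The increasing function $w_m$ is unbounded. If $\rho(m)=\infty$, this follows from $w_m'\ge m^p/N$. If $\rho(m)<\infty$, a bound on $w_m$ would bound $v_m'$ and $v_m$ by \eqref{int}, contradicting maximality. Since $G(s)\to\infty$ as $s\to\infty$, Lemma \ref{key} gives $v_m\to\infty$.

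The substitution $s=w_m(t)$ and the second relation in \eqref{est} now yield, for $0\le r<\rho(m)$,
\begin{align}
\rho(m)-r=\int_r^{\rho(m)}dt&\asymp\int_{w_m(r)}^\infty\frac{ds}{(m^{2p+1}+G(s))^\theta},\label{rho}\\
\int_0^{\rho(m)}w_m(t)\,dt&\asymp\int_0^\infty\frac{s\,ds}{(m^{2p+1}+G(s))^\theta}.\notag
\end{align}
As $G\ge G(1)>0$ on $[1,\infty)$, the term $m^{2p+1}$ does not affect convergence at infinity. This proves \eqref{dich}.

\smallskip
\noindent{\it Step 2: If $I_0<\infty$, then $\rho(m)=R$ for some $m>0$.}

By hypothesis, $\rho$ takes a value that is at least $R$. By \eqref{rho} with $r=0$ and dominated convergence, $\rho(m)\to0$ as $m\to\infty$. So it suffices to show that $\rho$ is continuous. Fix $m_0>0$ and $0<r<\rho(m_0)$. Applying \eqref{rho} to $m_0$ and to nearby $m$, we find
$$
\limsup_{m\to m_0}|\rho(m)-\rho(m_0)|\le C\int_{w_{m_0}(r)}^\infty\frac{ds}{G(s)^\theta},
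$$
where $C$ depends only on $N$ and $p$. The right-hand side tends to $0$ as $r\nearrow\rho(m_0)$.

\smallskip
\noindent{\it Step 3: Conclusion.}

Consider a positive radial solution in $B_R$ with $v(0)=m$. If $\rho(m)>R$, it is bounded. If $\rho(m)=R$, then by Step 1 it satisfies \eqref{c1} when $I_1<\infty$, and \eqref{c2} when $I_1=\infty$. By Steps 1 and 2, the case $\rho(m)=R$ occurs for some $m$ if and only if $I_0<\infty$. Since $I_0\le I_1$, this gives (i), (ii) and (iii). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{radii}.} Step 1 makes no assumption on $R$. Taking $r=0$ in \eqref{rho} and using monotone convergence as $m\searrow0$, we get $\sup_{m>0}\rho(m)\asymp J$. Positive radial solutions in $B_R$ exist if $R<\sup\rho$ and do not exist if $R>\sup\rho$. \qed

\section{Proof of Theorem \ref{rates}}

Let $0<R\le\infty$. For a positive function $\varphi$ on $(0,R)$ define
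$$
\|\varphi\|=\limsup_{r\nearrow R}|\ln\varphi(r)|\in[0,\infty].
$$
Then $\|\varphi\|=0$ means that $\varphi\to1$. Moreover, $\|\varphi^k\|=|k|\,\|\varphi\|$ for $k\ne0$, and $\|\varphi\|=\|\psi\|$ if $\varphi\sim\psi$. We use L'H\^opital's rule in the following form.

\begin{lemma}\label{hop}
Let $g,h\in C^1(0,R)$ be positive, with positive derivatives, and suppose that $h(r)\to\infty$ as $r\nearrow R$. Then $\|g/h\|\le\|g'/h'\|$.
\end{lemma}

\begin{proof}
If $K>\|g'/h'\|$, then $e^{-K}h'\le g'\le e^Kh'$ on some interval $[r_0,R)$. Integrate from $r_0$ to $r$, divide by $h(r)$ and let $r\nearrow R$. This gives $\|g/h\|\le K$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{rates}.} Here $G(s)$ is a constant multiple of $s^{q+2}$. By Lemma \ref{key}, $w\to\infty$ as $r\nearrow R$, and
\begin{equation}\label{finite}
\|v/w^{\beta/\alpha}\|<\infty .
\end{equation}
The constants in the theorem satisfy
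\begin{equation}\label{const}
\alpha+1=p\beta,\qquad \gamma+1=q\alpha,\qquad \alpha A=B^p,\qquad \beta\gamma B=A^q .
\end{equation}

\smallskip
\noindent{\it Step 1: $w'\sim v^p$ and $v''\sim w^q$ as $r\nearrow R$.}

By \eqref{int} and dominated convergence on the bounded interval $(0,R)$,
$$
\frac{w(r)}{v^p(r)}\le\int_0^r\Big(\frac{v(t)}{v(r)}\Big)^pdt\to0,\qquad
\frac{v'(r)}{w^q(r)}\le\int_0^r\Big(\frac{w(t)}{w(r)}\Big)^qdt\to0 .
$$
So the terms $(N-1)w/r$ and $(N-1)v'/r$ in the radial equations are negligible.

\smallskip
\noindent{\it Step 2: The rates for $w$ and $v$.}

Define $d$, $V$ and $Z$ on $(0,R)$ by
$$
w=Ad^{-\alpha},\qquad V=\frac{v}{Bd^{-\beta}},\qquad Z=\frac{v'}{\beta Bd^{-\gamma}} .
$$
Then $d'<0$ and $d\to0$ as $r\nearrow R$, while $\|V\|<\infty$ by \eqref{finite}. From \eqref{const} we have $w'=(Bd^{-\beta})^p|d'|$, so Step 1 gives $|d'|\sim V^p$. Using \eqref{const} and Step 1 again,
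$$
\frac{(v^{p+1})'}{\big((Bd^{-\beta})^{p+1}\big)'}=\frac{V^pZ}{|d'|}\sim Z,
\qquad\quad
\frac{v''}{(\beta Bd^{-\gamma})'}=\frac{v''}{w^q|d'|}\sim V^{-p}.
$$
Lemma \ref{hop}, applied to each of these quotients, yields
$$
(p+1)\|V\|\le\|Z\|\le p\|V\| .
$$
As $\|V\|$ is finite, it must be $0$. Hence $V\to1$ and $d'\to-1$, so that $d(r)=\int_r^R|d'|\sim R-r$. We conclude that
$$
v(r)\sim B(R-r)^{-\beta},\qquad u'(r)\sim A(R-r)^{-\alpha}.
$$
The cases (i), (ii) and (iii) correspond to $\alpha<1$, $\alpha=1$ and $\alpha>1$. Each follows by integrating the last relation. \qed

\section{Proof of Theorem \ref{entire}}

(i) A positive radial solution in $\R^N$ exists if and only if $\rho(m)=\infty$ for some $m>0$. By \eqref{dich}, this is equivalent to $I_0=\infty$.

\medskip
\noindent (ii) We use the notation of Section 5 with $R=\infty$. Since $a-1=pb$ and $b-2=qa$, the functions $w_0=A_0r^a$ and $v_0=B_0r^b$ satisfy the same equations as $w$ and $v$, namely
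$$
(r^{N-1}w_0)'=r^{N-1}v_0^p,\qquad (r^{N-1}v_0')'=r^{N-1}w_0^q .
$$
We have $w\to\infty$ and $(q+2)\theta=1-1/a$. By \eqref{est}, the derivative $(w^{1/a})'$ therefore lies between two positive constants for large $r$. Hence $\|w/w_0\|<\infty$.

We apply Lemma \ref{hop} in turn to the pairs $(r^{N-1}w,r^{N-1}w_0)$, $(v,v_0)$ and $(r^{N-1}v',r^{N-1}v_0')$. This gives
$$
\|w/w_0\|\le p\,\|v/v_0\|\le p\,\|v'/v_0'\|\le pq\,\|w/w_0\| .
$$
Because $pq<1$, all these quantities vanish. Thus $v\sim B_0r^b$ and $u'\sim A_0r^a$, and an integration gives $u\sim\frac{A_0}{a+1}r^{a+1}$. \qed

\end{document}
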